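\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathbb{K}}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Integration on Norming Dual Pairs]{Integration on Norming Dual Pairs Without Completeness or Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a dominated function to be $Y$-integrable on an arbitrary norming dual pair $(X,Y)$. It contains the criterion of Kunze and requires neither a quasi-complete consistent topology nor a separable range. We then characterize the Banach spaces in which dominated functions can be integrated against every subspace of the dual. On the unit interval, a copy of $\ell^1(\fc)$ is the only obstruction to $Y$-integrability for bounded right continuous functions and, if $\fc$ is real-valued measurable, for all bounded scalarly measurable functions. We also construct Banach spaces with property (D) which fail property (D$'$) and, under the continuum hypothesis, the Pettis integral property. The results are applied to semigroups.
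\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed norming subspace of the dual of a Banach space $X$. If an $X$-valued function $f$ is integrable when tested against each $y\in Y$, then its integrals exist as elements of $Y^*$. One calls $f$ \emph{$Y$-integrable} if they belong to $X$. This is the property needed to form the Laplace transform of a transition semigroup, and for that purpose {\sc Kunze} \cite[Theorem 4.4]{kunze} established it under three hypotheses: $X$ carries a quasi-complete topology with dual $Y$, the function $f$ is almost separably valued for that topology, and $\|f\|$ has an integrable majorant.

Most later work concerns the first hypothesis. {\sc Bonet} and {\sc Cascales} \cite{boca} showed that it fails for some $Y$ whenever $X$ contains $\ell^1(\fc)$. The spaces in which it holds for all $Y$ are studied in \cite{gmz,gmr}; they include neither $\ell^1(\omega_1)$ nor $C[0,\omega_1]$. The closest results to ours are those of {\sc Rodr\'iguez} \cite[Section 3]{rod}. He replaced the majorant by uniform integrability, and he showed that the other two hypotheses can be omitted if $Y$ has the Mazur property or $X$ has the sequential property (E$'$). All of these conditions are only sufficient. For continuity criteria in complete locally convex spaces see \cite{kaliaj}.\medskip

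In Section \ref{s.crit} we replace completeness and separability by a single condition, which is also necessary (Theorem \ref{t.main}). It says that the functionals which annihilate $f$ almost everywhere form a closed subset of a certain set of cluster points. The theorem applies to every norming dual pair. If a quasi-complete consistent topology exists, it describes all $Y$-integrable functions, dominated or not (Corollary \ref{c.complete}), and Kunze's theorem is a special case.

In Section \ref{s.spaces} we ask in which Banach spaces nothing needs to be checked. Every dominated function can be integrated against every subspace of $X^*$ for which it is measurable if and only if $X$ has a linear version (L) of Corson's property (C) (Theorem \ref{t.L}). This extends Rodr\'iguez' theorem from (E$'$) to (L).

For semigroups the relevant measure is Lebesgue measure. Here the best statement one can hope for is that the example of Bonet and Cascales is the only obstruction: if $X$ does not contain $\ell^1(\fc)$, then every bounded scalarly $Y$-measurable function on $[0,1]$ is $Y$-integrable. For $\sigma(X,Y)$-continuous functions this follows from work of {\sc Cascales}, {\sc Manjabacas} and {\sc Vera} \cite{cmv}, see also \cite{cs}. We prove it for right continuous functions, and we prove it in full if $\fc$ is real-valued measurable (Theorem \ref{t.l1}). As the full statement is false under the continuum hypothesis, it is independent of ZFC, provided that measurable cardinals are consistent.\medskip

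We do not obtain a geometric description of the spaces in which integration succeeds for all \emph{norming} $Y$ and all measure spaces. Section \ref{s.example} rules out two natural candidates: property (L) is not necessary, and {\sc Gulisashvili}'s measurability property (D) is not sufficient under the continuum hypothesis. The latter gives a consistent negative answer to \cite[Question 3.4]{rod}. The same construction shows in ZFC that (D) does not imply {\sc Plichko}'s property (D$'$), which answers a question recorded in \cite{rodopen}. In particular these two properties are not equivalent, notwithstanding the title of the preprint \cite{enabe}. Section \ref{s.semi} contains the application to semigroups.

\subsection*{Notation}
The scalar field $\CK$ is $\mathbb{R}$ or $\mathbb{C}$, and $\fc=2^{\aleph_0}$. We write $B_X$ for the closed unit ball of $X$. Measure spaces $(\Omega,\cF,m)$ are $\sigma$-finite and complete; completing a measure does not affect $Y$-integrability. A function $f:\Omega\to X$ is \emph{dominated} if $\|f\|$ has an integrable majorant. It is \emph{scalarly $Y$-measurable} (\emph{integrable}) if $\dual{f}{y}$ is measurable (integrable) for all $y\in Y$. A subset of $X^*$ is \emph{total} if it separates the points of $X$. Topological notions in $X^*$ refer to the weak$^*$ topology, unless the norm is mentioned.

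\section{Test Families}\label{s.test}

A \emph{norming dual pair} $(X,Y)$ consists of a Banach space $X$ and a norm-closed subspace $Y\subset X^*$ with $\|x\|=\sup_{y\in B_Y}|\dual{x}{y}|$ for all $x\in X$. Then $B_Y$ is dense in $B_{X^*}$, and $X$ is a norm-closed subspace of $Y^*$. We call a norm-closed $Y$ \emph{norming} if this holds for some equivalent norm on $X$. As in \cite{kunze}, we put $\sigma=\sigma(X,Y)$ and $\sigma'=\sigma(Y,X)$, and a locally convex topology on $X$ is \emph{consistent} if its dual is $Y$.

\begin{defn}
A family $\fB$ of bounded, absolutely convex subsets of $Y$ is a \emph{test family} if every $\varphi\in Y^*$ whose restriction to each $B\in\fB$ is $\sigma'$-continuous belongs to $X$.
\end{defn}

Both of our examples come from Grothendieck's theorem \cite[\S 21.9]{koethe}: the completion of $X$ for the topology of uniform convergence on a saturated family of $\sigma'$-bounded sets covering $Y$ consists of the linear functionals on $Y$ that are $\sigma'$-continuous on each of these sets.

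\begin{example}\label{ex.ball}
On every norming dual pair, $\{B_Y\}$ is a test family.
\end{example}

\begin{proof}
Uniform convergence on $B_Y$ is norm convergence, and $X$ is a Banach space.
\end{proof}

\begin{example}\label{ex.compact}
If there is a quasi-complete consistent topology $\tau$ on $X$, then the absolutely convex $\sigma'$-compact subsets of $Y$ form a test family.
\end{example}

\begin{proof}
The argument is that of \cite[Section 2]{gmr}. The sets in question are norm-bounded by the uniform boundedness principle. If $\varphi\in B_{Y^*}$ is continuous on each of them, then $\varphi$ lies in the completion of $(X,\tau)$, whose dual is $Y$. By the bipolar theorem it lies in the closure of $B_X$ in that completion. Since $B_X$ is $\tau$-bounded and $\tau$-closed, it is $\tau$-complete. Hence $\varphi\in B_X$.
\end{proof}

\section{A Characterization of $Y$-Integrability}\label{s.crit}

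In this section $(X,Y)$ is a norming dual pair. For $f:\Omega\to X$ we put
\[ N_f:=\{x^*\in X^*:\dual{f}{x^*}=0\text{ a.e.}\}, \]
and we write $T_fx^*:=\dual{f}{x^*}$ whenever this function is integrable. If $f$ is scalarly $Y$-integrable, then $T_f:Y\to L^1(m)$ is bounded by the closed graph theorem. Thus $\varphi_A(y):=\int_AT_fy\,dm$ defines an element of $Y^*$, and $f$ is $Y$-integrable if and only if $\varphi_A\in X$ for all $A\in\cF$.

\begin{defn}
For a bounded set $B\subset Y$, let $C_f(B)$ be the set of all cluster points in $X^*$ of those sequences $(y_n)\subset B$ for which $\dual{f}{y_n}$ converges almost everywhere.
\end{defn}

If $x^*$ is such a cluster point, then $\dual{f}{y_n}\to\dual{f}{x^*}$ almost everywhere. In particular, $\dual{f}{x^*}$ is measurable if $f$ is scalarly $Y$-measurable. We can now state the main result.

\begin{thm}\label{t.main}
Let $\fB$ be a test family and let $f:\Omega\to X$ be scalarly $Y$-integrable. Assume that $T_f(B)$ is relatively weakly compact in $L^1(m)$ for each $B\in\fB$. The following are equivalent.
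\begin{enumerate}
\item $f$ is $Y$-integrable.
\item For each $B\in\fB$, the set $N_f\cap C_f(B)$ is relatively closed in $C_f(B)$.
\end{enumerate}
\end{thm}

By the Dunford--Pettis theorem, the compactness assumption holds if $f$ is dominated. So the choice $\fB=\{B_Y\}$ decides the $Y$-integrability of dominated functions on every norming dual pair.

The following lemma is adapted from the treatment of the case $Y=X^*$ by {\sc Talagrand} \cite[Chapter 5]{tal} and {\sc Huff} \cite{huff}. We fix a free ultrafilter $\mathscr{U}$ on $\CN$.

\begin{lem}\label{l.key}
Let $B\subset X^*$ be bounded and convex, with $\dual{f}{y}\in L^1(m)$ for all $y\in B$. Let $(y_i)$ be a net in $B$ such that $y_i\to x^*\in X^*$ and $T_fy_i\to g$ weakly. Then for each finite set $F\subset X$ there is a sequence $(y_{F,n})\subset B$ with $\dual{f}{y_{F,n}}\to g$ a.e., such that $z_F:=\lim_{\mathscr{U}}y_{F,n}$ agrees with $x^*$ on $F$. In particular, $\dual{f}{z_F}=g$ a.e., and $z_F\to x^*$ as $F$ increases.
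\end{lem}

\begin{proof}
The convex set $\{y\in B:|\dual{x}{y-x^*}|\leq 1/n\text{ for }x\in F\}$ contains a tail of the net. Hence $g$ is in the weak closure of its image under $T_f$, which is the norm closure. Choose $y_{F,n}$ in this set with $\|T_fy_{F,n}-g\|_1\leq 2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
(i) $\Rightarrow$ (ii). Let $x^*\in C_f(B)$ be a cluster point of $(y_n)$ as in the definition. The sequence $(T_fy_n)$ is relatively weakly compact and converges almost everywhere to $\dual{f}{x^*}$, so it converges weakly to this function. As $\varphi_A\in X$, the sequence $\dual{\varphi_A}{y_n}$ clusters at $\dual{\varphi_A}{x^*}$. Therefore $\dual{\varphi_A}{x^*}=\int_A\dual{f}{x^*}\,dm$. It follows that $N_f\cap C_f(B)$ consists of the elements of $C_f(B)$ which annihilate all $\varphi_A$, and this set is relatively closed.

(ii) $\Rightarrow$ (i). It is enough to prove that $T_f$ is continuous from $(B,\sigma')$ to the weak topology of $L^1(m)$ for each $B\in\fB$. As $B$ is absolutely convex, it suffices to prove continuity at $0$. By weak compactness, this reduces to showing that $g=0$ whenever $(y_i)$ is a net in $B$ with $y_i\to0$ and $T_fy_i\to g$ weakly.

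Apply Lemma \ref{l.key} with $x^*=0$. The functional $w_F:=\frac12(z_\emptyset-z_F)$ is the limit along $\mathscr{U}$ of the sequence $\frac12(y_{\emptyset,n}-y_{F,n})$, which lies in $B$. Hence $w_F\in N_f\cap C_f(B)$. The net $(w_F)$ converges to $\frac12z_\emptyset$, which belongs to $C_f(B)$. By (ii) we have $z_\emptyset\in N_f$, that is, $g=0$.
\end{proof}

\begin{cor}\label{c.complete}
Assume that there is a quasi-complete consistent topology on $X$. A scalarly $Y$-integrable function $f$ is $Y$-integrable if and only if every absolutely convex $\sigma'$-compact set $B\subset Y$ satisfies the following two conditions.
\begin{enumerate}
\item $T_f(B)$ is relatively weakly compact.
\item $B\cap N_f$ is $\sigma'$-closed.
\end{enumerate}
Condition (ii) holds if $f$ is almost $\sigma$-separably valued.
\end{cor}

\begin{proof}
For compact $B$ we have $C_f(B)=B$. In view of Example \ref{ex.compact} and Theorem \ref{t.main}, only the necessity of (i) and the last assertion need proof.

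If $f$ is $Y$-integrable, then $T_f$ is continuous from $\sigma'$ to the topology induced on $L^1(m)$ by the simple functions. On the bounded set $T_f(B)$ this is the weak topology, so (i) holds.

Now let almost all values of $f$ lie in the $\sigma$-closure $X_0$ of a countable set $E$, and let $y$ be in the closure of $B\cap N_f$. Choose a sequence in $B\cap N_f$ that converges to $y$ pointwise on $E$, and a cluster point $z\in B$ of it. Then $z\in N_f$. Since $z,y\in Y$ agree on $E$, they agree on $X_0$. Thus $y\in N_f$.
\end{proof}

This contains \cite[Theorem 4.4]{kunze} and, on norming dual pairs, its uniformly integrable version in \cite{rod}. Two examples show why the set $C_f(B)$ is needed in general. In both, $Y=C[0,1]$ and $f(t)=\delta_t$ on $[0,1]$ with Lebesgue measure.

\emph{The case $X=\ell^1[0,1]$ --} Here $N_f\cap Y=\{0\}$, but the integral of $f$ is Lebesgue measure, which is not in $X$. So closedness of the kernel in $Y$ is not sufficient.

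\emph{The case $X=C[0,1]^*$ --} Here $f$ is $Y$-integrable. The functional $\mu\mapsto\sum_t\mu(\{t\})$ is the limit of its finite partial sums, which lie in $N_f$, but it is not in $N_f$. So closedness of the kernel in $X^*$ is not necessary.\medskip

When the kernel is closed in $X^*$, the conclusion is stronger. Note that the next result does not assume measurability of $\dual{f}{x^*}$ for all $x^*\in X^*$.

\begin{prop}\label{p.pettis}
Let $f:\Omega\to X$ be such that $N_f\cap B_{X^*}$ is closed. Let $B\subset X^*$ be a bounded convex set which $T_f$ maps to a relatively weakly compact subset of $L^1(m)$. Then $T_f$ is defined and weak$^*$-to-weak continuous on $\overline{B}$. In particular, if this applies to $B=B_Y$, then $f$ is Pettis integrable.
\end{prop}

\begin{proof}
In the situation of Lemma \ref{l.key}, the bounded net $(z_F-z_\emptyset)$ lies in $N_f$ and converges to $x^*-z_\emptyset$. Hence $x^*-z_\emptyset\in N_f$, so that $\dual{f}{x^*}=g$ a.e. Applied to nets in $B$, this shows that $T_f$ maps $\overline{B}$ into the weak closure of $T_f(B)$, which is weakly compact. Applied to nets in $\overline{B}$, it then gives continuity. For the last assertion, use $\overline{B_Y}=B_{X^*}$ and Example \ref{ex.ball} for the pair $(X,X^*)$.
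\end{proof}

\section{Spaces in Which No Completeness Is Needed}\label{s.spaces}

\begin{defn}
A Banach space $X$ has \emph{property} (L) if a system of equations $\dual{x}{y_i}=c_i$, where $y_i\in X^*$ and $c_i\in\CK$, has a solution $x\in X$ as soon as each countable subsystem has one.
\end{defn}

Property (C) of \cite{corson} is the same requirement for arbitrary closed convex sets in place of hyperplanes, so it implies (L). Property (D$'$) of \cite{plichko} says that sequentially closed subspaces of $X^*$ are closed. It follows from (E$'$), which is the same requirement for bounded convex sets.

Property (D$'$) also implies (L). Indeed, a countably solvable system defines a linear functional $c$ on the span $\Gamma$ of the $y_i$. If the system has no solution, then $c$ is discontinuous and $\ker c$ is dense in $\Gamma$. The union of the closures of the countably generated subspaces of $\ker c$ is a sequentially closed subspace. By (D$'$) it contains some $y\in\Gamma$ with $c(y)=1$, and this contradicts countable solvability.

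\begin{thm}\label{t.L}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has property {\rm(L)}.
\item For every linear subspace $\Gamma\subset X^*$, every measure space and every dominated, scalarly $\Gamma$-measurable $f:\Omega\to X$, there is $x\in X$ with $\dual{x}{y}=\int_\Omega\dual{f}{y}\,dm$ for all $y\in\Gamma$.
\end{enumerate}
If they hold, then the function in (ii) is Pettis integrable whenever $\Gamma$ is total. Moreover, if $Y$ is norming, every scalarly $Y$-integrable $f$ with $T_f(B_Y)$ relatively weakly compact is Pettis integrable.
\end{thm}

\begin{proof}
Assume (i). We first show that $N_f$ is closed for every function $f$. Let $x^*\notin N_f$ and consider the system
\[ \dual{x}{x^*}=1,\qquad \dual{x}{y}=0\quad(y\in N_f). \]
Each countable subsystem is solved by a multiple of some value $f(\omega)$. So the system has a solution, and this solution separates $x^*$ from $N_f$. The last assertion of the theorem now follows from Proposition \ref{p.pettis}.

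Let $f$ be as in (ii), and let $M\supset\Gamma$ be the space of all $x^*$ for which $\dual{f}{x^*}$ is measurable. By Proposition \ref{p.pettis}, the set $B=M\cap B_{X^*}$ is closed and $T_f$ is continuous on it. By the Krein--\v{S}mulian theorem $M$ is closed, so it is the dual of $X/M_\perp$. By Example \ref{ex.ball}, each functional $y\mapsto\int_AT_fy\,dm$ on $M$ is given by an element of this quotient. This proves (ii). If $\Gamma$ is total, then $M=X^*$ and $f$ is Pettis integrable.

(ii) $\Rightarrow$ (i). Let a countably solvable system be given. There is an integer $r$ such that each countable subsystem has a solution in $rB_X$. Otherwise we could choose a subsystem violating this for each $r$, and their union would have no solution. Let $\Omega=rB_X$. Give a subset of $\Omega$ measure $1$ if it contains all solutions in $\Omega$ of some countable subsystem, and give its complement measure $0$. This defines a complete probability space. The inclusion $f:\Omega\to X$ satisfies $\dual{f}{y_i}=c_i$ a.e.\ for each $i$. Applying (ii) to the span of the $y_i$ solves the system.
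\end{proof}

We turn to Lebesgue measure $\lambda$ on $[0,1]$. The cardinal $\fc$ is \emph{real-valued measurable} if $\lambda$ extends to a measure on all subsets of $[0,1]$ for which a union of fewer than $\fc$ null sets is null. By {\sc Solovay} \cite{solovay}, this is consistent if a measurable cardinal is.

\begin{thm}\label{t.l1}
For a Banach space $X$ consider the following statements.
\begin{enumerate}
\item $X$ has no subspace isomorphic to $\ell^1(\fc)$.
\item For every norming $Y$, every bounded $\sigma$-right continuous function $f:[0,1]\to X$ is $Y$-integrable.
\item For every norming $Y$, every bounded scalarly $Y$-measurable function $f:[0,1]\to X$ is $Y$-integrable.
\end{enumerate}
Then (iii) $\Rightarrow$ (ii) $\Leftrightarrow$ (i), and under (i) the functions in (ii) are Pettis integrable. If $\fc$ is real-valued measurable, all three statements are equivalent.
\end{thm}

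We need two lemmata. The first is a form of Rosenthal's independence criterion. The second rests on a Fubini argument of Kunen's type, cf.\ \cite[\S 543]{fremlin}.

\begin{lem}\label{l.indep}
Let $(x_t)_{t\in H}$ be a bounded family in $X$ and let $c\neq0$. Suppose that for all finite sets $P\subset F\subset H$ there is $x^*\in B_{X^*}$ with $|\dual{x_t}{x^*}-c\one_P(t)|\leq|c|/8$ for $t\in F$. Then $(x_t)$ is equivalent to the unit vector basis of $\ell^1(H)$.
\end{lem}

\begin{proof}
Given scalars $(a_t)_{t\in F}$, the signs of their real or imaginary parts yield $P\subset F$ with $|\sum_Pa_t|\geq\frac14\sum_F|a_t|$. The corresponding $x^*$ gives $\|\sum_Fa_tx_t\|\geq\frac{|c|}8\sum_F|a_t|$.
\end{proof}

\begin{lem}\label{l.free}
Assume that $\fc$ is real-valued measurable. Let $\lambda(A)>0$, and let a Lebesgue null set $Z_F$ be given for each finite $F\subset A$. Then there is $H\subset A$ of cardinality $\fc$ such that $t\notin Z_F$ whenever $F\subset H$ is finite and $t\in H\setminus F$.
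\end{lem}

\begin{proof}
We may assume that $F\subset Z_F$. Let $\mu$ be the extension of $\lambda$, restricted to $A$ and normalized. Define probability measures $\mu_n$ on all subsets of $A^n$ by letting $\mu_0$ be the trivial one and putting $\mu_{n+1}(E)=\int\mu_n(\{v:(t,v)\in E\})\,d\mu(t)$. Let $E_n$ be the set of all $(t_1,\dots,t_n)$ such that $t_i\in Z_{\{t_j:j\in J\}}$ for some $i$ and some $J\subset\{1,\dots,n\}\setminus\{i\}$.

We claim that $\mu_n(E_n)=0$. Fix $i$, $J$ and $t_1,\dots,t_{i-1}$. Then we have a Lebesgue null set $Z_v$ for each $v\in A^{n-i}$, and we must show that
\begin{equation}\label{eq.fubini}
\int\mu_{n-i}(\{v:t\in Z_v\})\,d\mu(t)=0 .
\end{equation}
Choose open sets $U_v\supset Z_v$ with $\lambda(U_v)<\eps$. The set $\{(t,v):t\in U_v\}$ is the union of the rectangles $I\times\{v:I\subset U_v\}$, where $I$ runs through the rational open intervals. By Fubini's theorem, $t\mapsto\mu_{n-i}(\{v:t\in U_v\})$ is a Borel function with Lebesgue integral at most $\eps$. Hence the integral in \eqref{eq.fubini} is at most $\eps/\lambda(A)$, and the claim follows.

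Call $(t_1,\dots,t_r)$ \emph{good} if for every $n\geq r$ the section of $E_n$ at this tuple is $\mu_{n-r}$-null. The empty tuple is good, and a good $r$-tuple does not belong to $E_r$. A good tuple remains good after appending $t$, for $\mu$-almost every $t$. Since fewer than $\fc$ null sets do not cover $A$, we can recursively choose $(t_\xi)_{\xi<\fc}$ such that all finite tuples with increasing indices are good. These points are distinct and form the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.l1}]
The implication (iii) $\Rightarrow$ (ii) is clear. In (i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii) we renorm $X$ so that $(X,Y)$ is a norming dual pair.

(i) $\Rightarrow$ (ii). By Proposition \ref{p.pettis}, it suffices to show that $N_f\cap B_{X^*}$ is closed. Suppose that its closure contains some $x^*\notin N_f$. There is $c\neq0$ such that the set
\begin{equation}\label{eq.A}
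A:=\{t\in[0,1):|\dual{f(t)}{x^*}-c|<|c|/8\}
\end{equation}
is not null. The points $t\in A$ for which $A\cap[t,t+\delta)$ is null for some $\delta>0$ form a null set, because the Sorgenfrey line is hereditarily Lindel\"of. We remove them from $A$. Call a compact interval \emph{large} if its intersection with $A$ is not null. Every large interval contains two disjoint large intervals.

Let $I_1,\dots,I_r$ be disjoint large intervals and let $P\subset\{1,\dots,r\}$. For $j\in P$ choose $t_j\in A$ in the interior of $I_j$. Choose $z\in N_f\cap B_{X^*}$ with $|\dual{f(t_j)}{z}-c|<|c|/8$ for $j\in P$. Then, for $j\notin P$, choose $t_j\in A$ in the interior of $I_j$ with $\dual{f(t_j)}{z}=0$. Approximating $z$ at the points $f(t_j)$ and using right continuity, we find $y\in B_Y$ and $\delta>0$ such that $[t_j,t_j+\delta]\subset I_j$ and
\[ |\dual{f(t)}{y}-c\one_P(j)|<|c|/8\qquad\text{for }t\in[t_j,t_j+\delta],\ j=1,\dots,r . \]
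The intervals $[t_j,t_j+\delta]$ are large. Repeat this shrinking for every $P$, then split each interval into two, and continue. This produces a Cantor scheme of intervals. Choose one point along each of its branches. The values of $f$ at these $\fc$ points satisfy the hypothesis of Lemma \ref{l.indep}, contradicting (i).

(ii) $\Rightarrow$ (i). We use the subspace from \cite{boca}. Let $(e_t)_{t\in[0,1]}\subset X$ be equivalent to the unit vector basis of $\ell^1[0,1]$, with closed span $X_0$. Let $Y$ consist of the $y\in X^*$ for which $t\mapsto\dual{e_t}{y}$ is continuous. Given $x^*\in B_{X^*}$, the function $u(t)=\dual{e_t}{x^*}$ is the pointwise limit of a net of continuous functions $u_i$ with $\|u_i\|_\infty\leq\|u\|_\infty$. Extend $u-u_i\in X_0^*$ to functionals $z_i\in X^*$, bounded independently of $x^*$. Along a subnet, $z_i\to z\in X_0^\perp$. Then $x^*-z_i+z$ is a net in $Y$ which converges to $x^*$ and is bounded independently of $x^*$. Hence $Y$ is norming.

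The function $f(t)=e_t$ is $\sigma$-continuous. If its integral belonged to $X$, it would lie in $X_0$, since $X_0^\perp\subset Y$. It would then represent Lebesgue measure as a discrete measure, which is impossible.

(i) $\Rightarrow$ (iii), if $\fc$ is real-valued measurable. Suppose that $f$ is not $Y$-integrable. By Theorem \ref{t.main}, the closure of $N_f\cap B_{X^*}$ contains some $x^*\in C_f(B_Y)\setminus N_f$. As $\dual{f}{x^*}$ is measurable, the set $A$ in \eqref{eq.A} is measurable, and $\lambda(A)>0$ for a suitable $c\neq0$. For finite $F\subset A$ choose $z_F\in N_f\cap B_{X^*}$ with $|\dual{f(t)}{z_F}-c|<|c|/8$ for $t\in F$. Put $Z_F=\{t:\dual{f(t)}{z_F}\neq0\}$. If $H$ is the set given by Lemma \ref{l.free}, then Lemma \ref{l.indep} applies to $(f(t))_{t\in H}$. This contradicts (i).
\end{proof}

The following known example, cf.\ \cite{edgar}, shows that (i) $\Rightarrow$ (iii) cannot be proved in ZFC.

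\begin{example}
Assume the continuum hypothesis and write $[0,1]=\{t_\alpha:\alpha<\omega_1\}$. The space $X=C[0,\omega_1]$ does not contain $\ell^1$. The function $f(t_\alpha)=\one_{(\alpha,\omega_1]}$ satisfies $\dual{f}{\mu}=\mu(\{\omega_1\})$ a.e.\ for each $\mu\in X^*$. So its integral is $\one_{\{\omega_1\}}\notin X$.
\end{example}

\section{A Family of Spaces with Property (D)}\label{s.example}

A Banach space $X$ has \emph{property} (D) if every $x^*\in X^*$ is measurable for the $\sigma$-algebra generated by any total subset of $X^*$, see \cite{guli,rod}. It has the \emph{Pettis integral property} if every scalarly bounded, scalarly $X^*$-measurable function on a probability space is Pettis integrable.

A set $S\subset\{0,1\}^\CN$ is \emph{universally null} if it has outer measure $0$ for every atomless finite Borel measure. Universally null sets of cardinality $\aleph_1$ exist in ZFC \cite{miller}. Under the continuum hypothesis, $\{0,1\}^\CN$ itself has cardinality $\aleph_1$ and is not universally null.

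\begin{thm}\label{t.example}
For each $S\subset\{0,1\}^\CN$ of cardinality $\aleph_1$ there is a Banach space $X_S$ which has property {\rm(D)} and fails {\rm(L)}, hence also {\rm(C)} and {\rm(D$'$)}. Moreover:
\begin{enumerate}
\item If $S$ is universally null, then for every norming $Y$ each dominated, scalarly $Y$-measurable function with values in $X_S$ is Bochner integrable.
\item Otherwise, $X_S$ fails the Pettis integral property.
\end{enumerate}
\end{thm}

The space is an extension of $c_0$ in the manner of {\sc Johnson} and {\sc Lindenstrauss} \cite{jl}. We also use the following version of {\sc Todor\v{c}evi\'c}'s subadditive functions on $\omega_1$, see \cite[Chapter 3]{todor}.

\begin{lem}\label{l.rho}
There are sets $F_n(\beta)\subset[0,\beta]$, for $n\geq1$ and $\beta<\omega_1$, such that:
\begin{enumerate}
\item $\beta\in F_n(\beta)$ and $|F_n(\beta)|\leq n+1$;
\item $\alpha\in F_n(\beta)$ implies $F_n(\alpha)\subset F_n(\beta)$;
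\item if $\alpha\leq\beta$, then $\alpha\in F_n(\beta)$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by recursion, requiring also that $|F_n(\beta)|/n\to0$. Put $F_n(0)=\{0\}$. For $\beta>0$ let $\beta_1\leq\beta_2\leq\cdots$ be cofinal in $[0,\beta)$. Choose $n_1<n_2<\cdots$ such that $|F_n(\beta_j)|\leq n/j$ and $\beta_1,\dots,\beta_j\in F_n(\beta_j)$ for $n\geq n_j$. Put $F_n(\beta)=\{\beta\}$ for $n<n_1$, and $F_n(\beta)=\{\beta\}\cup F_n(\beta_j)$ for $n_j\leq n<n_{j+1}$. Properties (i), (ii) and the growth condition are immediate. If $\alpha\leq\beta_i$, then for large $n$ we have $\alpha\in F_n(\beta_i)$ and $\beta_i\in F_n(\beta)$. So (iii) follows from (ii).
\end{proof}

We now define $X_S$. Enumerate $S=\{s_\alpha:\alpha<\omega_1\}$ without repetitions, and let $V$ be the set of finite $0$--$1$ sequences. Topologize $V\cup S$ by making the points of $V$ isolated and taking the sets $\{s\}\cup\{s|n:n\geq k\}$ as basic neighbourhoods of $s\in S$. Let $K_1$ be the one-point compactification of this space.

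Put $k_1=1$ and $k_{j+1}=k_j+k_j^2$. Let $K_2\subset[0,1]^{\omega_1}$ be the union of the following compact scattered sets, where $n,j\geq1$:
\begin{align*}
P_n&=\{\one_B:|B|\leq n(n+1),\ F_n(\beta)\subset B\text{ for all }\beta\in B\},\\
Q_j&=\{j^{-1}\one_G:|G|\leq k_j\},\\
P_\infty&=\{\one_{[0,\beta)}:\beta\leq\omega_1\}.
\end{align*}
By Lemma \ref{l.rho} (iii), a net of points $u_i\in P_{n_i}$ with $n_i\to\infty$ can cluster only in $P_\infty$. A net of points $u_i\in Q_{j_i}$ with $j_i\to\infty$ tends to $0$. Thus $K_2$ is compact, and it is scattered by Baire's theorem.

Let $K$ be the disjoint union of $K_1$ and $K_2$. Define $x_\alpha\in C(K)$ to be the indicator function of $\{s_\alpha\}\cup\{s_\alpha|n:n\geq0\}$ on $K_1$, and put $x_\alpha(u)=u(\alpha)$ for $u\in K_2$. Let $X=X_S$ be the closed span in $C(K)$ of the $x_\alpha$ and the functions $\one_v$, $v\in V$.

Since $K$ is scattered, $C(K)^*=\ell^1(K)$ and $C(K)$ is an Asplund space, whose dual ball is sequentially compact; see \cite{fabian}. Hence each $\gamma\in X^*$ is an absolutely convergent sum of multiples of point evaluations, and $B_{X^*}$ is sequentially compact.

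Put $p_\beta(x)=x(\one_{[0,\beta)})$ for $\beta\leq\omega_1$. Checking on the generators, we obtain for $x\in X$
\begin{equation}\label{eq.sums}
x(u)=\sum_\alpha u(\alpha)x(s_\alpha)\quad\text{for finitely supported }u\in K_2,
\end{equation}
and $p_{\beta+1}(x)=p_\beta(x)+x(s_\beta)$. As $\beta\mapsto p_\beta(x)$ is continuous on $[0,\omega_1]$, transfinite induction gives
\begin{equation}\label{eq.tail}
x(s_\alpha)=0\text{ for all }\alpha\geq\beta\quad\Longrightarrow\quad p_\delta(x)=p_\beta(x)\text{ for }\beta\leq\delta\leq\omega_1 .
\end{equation}

\begin{lem}\label{l.psi}
There is a bounded linear functional $\psi$ on $X^*$ such that each $\gamma\in X^*$ satisfies
\begin{equation}\label{eq.psi}
\gamma(x_\alpha)=\sum_{n\geq0}\gamma(\one_{s_\alpha|n})+\psi(\gamma)\quad\text{for all but countably many }\alpha .
\end{equation}
The space $H:=\ker\psi$ is sequentially closed and contains the evaluations at all points of $V$.
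\end{lem}

\begin{proof}
Represent $\gamma$ by an element of $\ell^1(K)$. All points of $K_2$ other than $\one_{[0,\omega_1)}$ have countable support. So \eqref{eq.psi} holds with $\psi(\gamma)$ the coefficient of this point. The formula shows that $\psi(\gamma)$ does not depend on the representation, and that $\psi$ vanishes on the evaluations at points of $V$.

Let $\gamma_k\in H$ converge to $\gamma$, and put $\eta_k=\gamma_k-\gamma$. By \eqref{eq.psi}, for all but countably many $\alpha$ we have $\sum_n\eta_k(\one_{s_\alpha|n})\to\psi(\gamma)$ as $k\to\infty$. Take $r$ such indices $\alpha$. The corresponding branches overlap in a finite set, and $\eta_k(\one_v)\to0$ for each $v$. Hence
\[ r|\psi(\gamma)|\leq\sup_k\sum_{v\in V}|\eta_k(\one_v)|\leq\sup_k\|\eta_k\|<\infty . \]
As $r$ is arbitrary, $\psi(\gamma)=0$.
\end{proof}

Let $\cA$ be the $\sigma$-algebra on $X$ generated by the evaluations at points of $V$. For $x\in X$ let $M_x$ be the counting measure of the set of all $(s,x(s))$ with $s\in S$ and $x(s)\neq0$. It is a locally finite measure on $\Xi:=\{0,1\}^\CN\times(\CK\setminus\{0\})$.

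\begin{lem}\label{l.meas}
The map $x\mapsto M_x(E)$ is $\cA$-measurable for every Borel set $E\subset\Xi$, and every $\gamma\in X^*$ is $\cA$-measurable.
\end{lem}

\begin{proof}
For $\eps>0$, the compact set $\{v\in K_1:|x(v)|\geq\eps\}$ is covered by finitely many branches, together with their endpoints, and a finite subset of $V$. Hence, for $\theta\in C_c(\Xi)$ extended by $\theta(\cdot,0)=0$,
\[ \int\theta\,dM_x=\lim_{n\to\infty}\sum_{v\in\{0,1\}^n}\theta\big((v,0,0,\dots),x(v)\big). \]
The first assertion follows by a monotone class argument.

The evaluations on $K_1$ are measurable, since $x(s)=\lim_nx(s|n)$. So are those at finitely supported $u\in K_2$, by \eqref{eq.sums}, and the $p_\beta$ with $\beta<\omega_1$, by transfinite induction. It remains to treat $p_{\omega_1}$.

Order the points $(s,z)\in\Xi$ by decreasing $|z|$, breaking ties by the lexicographic order of $s$. Given $x$, let $I_k$ be the set of indices $\alpha$ of the first $k$ atoms $(s_\alpha,x(s_\alpha))$ of $M_x$, or of all atoms if there are fewer. Then
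\[ G_k(x):=\sum_{\alpha\in I_k}x(s_\alpha)=\int z\,\one\big\{M_x(\{\xi:\xi\text{ precedes }(s,z)\})<k\big\}\,dM_x(s,z) \]
is $\cA$-measurable, by Fubini's theorem for kernels. We finish the proof by showing that
\begin{equation}\label{eq.greedy}
p_{\omega_1}(x)=\lim_{J\to\infty}\frac1J\sum_{j=1}^JG_{k_j}(x).
\end{equation}

Put $B_k=\bigcup_{\beta\in I_k}F_k(\beta)$, so that $\one_{B_k}\in P_k$. Every cluster point of $(\one_{B_k})$ has the form $\one_{[0,\beta)}$, where $[0,\beta)$ contains all $\alpha$ with $x(s_\alpha)\neq0$. By \eqref{eq.tail} and the continuity of $x$, we get $x(\one_{B_k})\to p_{\omega_1}(x)$.

Let $a_1\geq a_2\geq\cdots$ be the decreasing rearrangement of the numbers $|x(s_\alpha)|$. Since $|B_k\setminus I_k|\leq k^2$, equation \eqref{eq.sums} gives $|x(\one_{B_k})-G_k(x)|\leq\sum_{k<i\leq k+k^2}a_i$. Consequently,
\begin{align*}
\sum_{j=1}^J|x(\one_{B_{k_j}})-G_{k_j}(x)|&\leq\sum_{i\leq k_{J+1}}a_i\leq4\max_{|G|\leq k_{J+1}}\Big|\sum_{\alpha\in G}x(s_\alpha)\Big|\\
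&=4(J+1)\max_{u\in Q_{J+1}}|x(u)| .
\end{align*}
The last maximum tends to $0$, because $x$ is continuous and vanishes at $0\in K_2$. This proves \eqref{eq.greedy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.example}]
\emph{Step 1 --} The system
\begin{equation}\label{eq.system}
p_{\omega_1}(x)=1,\qquad p_\beta(x)=0\quad(\beta<\omega_1)
\end{equation}
has no solution, since $\beta\mapsto p_\beta(x)$ is continuous. Each countable subsystem is solved by $x_\alpha$ for large $\alpha$. So $X$ fails (L).

\emph{Step 2 --} Fix a total subset of $X^*$, and let $\Gamma$ be the space of all functionals that are measurable for the $\sigma$-algebra it generates. To prove (D) we must show that $\Gamma=X^*$. The spaces $\Gamma$ and $\Gamma_0:=\Gamma\cap H$ are sequentially closed. Put $C=\Gamma_0\cap B_{X^*}$. We claim that $\overline{C}\cap H=C$.

Let $\gamma\in\overline{C}\cap H$. As $C$ is sequentially compact, for each $\beta<\omega_1$ there is $\gamma_\beta\in C$ which agrees with $\gamma$ on all $\one_v$ and on all $x_\alpha$ with $\alpha<\beta$. By \eqref{eq.psi}, there is a countable $\beta'>\beta$ such that it also agrees with $\gamma$ on all $x_\alpha$ with $\alpha\geq\beta'$. Put $\beta_1=0$ and $\beta_{n+1}=\beta_n'$. For each $\alpha$ we have $\gamma_{\beta_n}(x_\alpha)\neq\gamma(x_\alpha)$ for at most one $n$. Thus $\gamma_{\beta_n}\to\gamma$, and so $\gamma\in C$.

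\emph{Step 3 --} Let $W$ be the span of $\overline{C}$. By Step 2, $W\cap H=\Gamma_0$. So either $W=\Gamma_0$, or $W=\Gamma_0\oplus\CK z$ with $z\in\overline{C}$ and $\psi(z)\neq0$. In both cases the unit ball of $W$ lies in a multiple of $\overline{C}$, and $W$ is closed by the Krein--\v{S}mulian theorem. Since $\Gamma_0$ has codimension at most one in the total space $\Gamma$, the closed space $W$ has codimension at most one in $X^*$. Thus $W=\{x_*\}^\perp$ for some $x_*\in X$, and $\Gamma\supset H\cap\{x_*\}^\perp$.

If $x_*=0$, then $\Gamma$ contains the evaluations on $V$, and $\Gamma=X^*$ by Lemma \ref{l.meas}. Suppose that $x_*\neq0$. By the same lemma these evaluations separate points, so we may assume that $x_*(v_0)=1$ for some $v_0\in V$. Put $\pi x=x-x(v_0)x_*$. Each functional $x\mapsto(\pi x)(v)$, $v\in V$, lies in $H\cap\{x_*\}^\perp\subset\Gamma$. By Lemma \ref{l.meas}, $\gamma\circ\pi\in\Gamma$ for all $\gamma\in X^*$, that is, $\{x_*\}^\perp\subset\Gamma$. As $\Gamma$ is total, $\Gamma=X^*$.

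\emph{Step 4 --} Let $S$ be universally null and let $f$ be as in (i). By (D), $f$ is scalarly $X^*$-measurable. Let $m_0$ be a finite measure equivalent to $m$. For $n\geq 1$, the formula
\[ \nu_n(E)=\int\frac{M_{f(\omega)}(E\times\{|z|>1/n\})}{1+M_{f(\omega)}(\{0,1\}^\CN\times\{|z|>1/n\})}\,dm_0(\omega) \]
defines a finite Borel measure on $\{0,1\}^\CN$ which vanishes on Borel sets disjoint from $S$. So $\nu_n$ is concentrated on a countable set. Hence there is an infinite $\beta<\omega_1$ such that almost all values of $f$ lie in
\[ X_\beta=\{x\in X:x(s_\alpha)=0\text{ for all }\alpha\geq\beta\}. \]

The space $X_\beta$ is norm-separable. Indeed, on $K_1$ its elements vanish off the countable open set $V\cup\{s_\alpha:\alpha<\beta\}$. On $K_2$, by \eqref{eq.sums} and \eqref{eq.tail}, they factor through the restriction map $u\mapsto u|_{[0,\beta)}$, whose image is compact and metrizable. The Pettis measurability theorem now gives (i).

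\emph{Step 5 --} If $S$ is not universally null, it carries a Borel probability measure vanishing on points. Put $f(s_\alpha)=x_\alpha$. By \eqref{eq.psi}, each $\dual{f}{\gamma}$ agrees with a continuous function off a countable set, so it is measurable. A Pettis integral of the bounded function $f$ would solve \eqref{eq.system}. This proves (ii).
\end{proof}

\section{Integrable Semigroups}\label{s.semi}

Let $\mathbf{T}=(T(t))_{t\geq0}$ be an exponentially bounded semigroup of $\sigma$-continuous operators on a norming dual pair $(X,Y)$, such that all functions $t\mapsto\dual{T(t)x}{y}$ are measurable. It is called \emph{integrable} if its Laplace transform again consists of $\sigma$-continuous operators on $X$. By \cite[Theorem 5.8]{kunze}, this holds if and only if, on bounded intervals, the orbits of $\mathbf{T}$ are $Y$-integrable and those of the adjoint semigroup on $Y$ are $X$-integrable.

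\begin{thm}\label{t.semi}
The semigroup $\mathbf{T}$ is integrable if each of the two spaces $X$ and $Y$ satisfies at least one of the following conditions.
\begin{enumerate}
\item It has property {\rm(L)}.
\item It does not contain $\ell^1(\fc)$, and $\mathbf{T}$ is $\sigma$-continuous at $0$.
\item It does not contain $\ell^1(\fc)$, and $\fc$ is real-valued measurable.
\end{enumerate}
\end{thm}

\begin{proof}
If $\mathbf{T}$ is $\sigma$-continuous at $0$, the semigroup law shows that all functions $t\mapsto\dual{T(t)x}{y}$ are right continuous. Now apply Theorem \ref{t.L} or Theorem \ref{t.l1} to the orbits, once for the pair $(X,Y)$ and once for $(Y,X)$.
\end{proof}

A condition on one of the spaces alone is not enough. On the circle $\mathbb{T}$, the rotation semigroup on $(C(\mathbb{T}),\ell^1(\mathbb{T}))$ is strongly continuous on the separable space $C(\mathbb{T})$. It is not integrable, because the Laplace transform of the orbit of a Dirac measure is a nonzero absolutely continuous measure.

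\end{document}
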